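\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumitem}
\usepackage[left=1.3in,right=1.3in,top=1.2in,bottom=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sphe}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ar}{\lVert\wedge^2 dF\rVert}

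\begin{document}
\title[Area comparison for nonspin four-manifolds]{An area comparison theorem for scalar curvature on nonspin four-manifolds with conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is an open problem whether Llarull's rigidity theorem for area-nonincreasing maps needs the spin assumption. We prove the theorem, with the sharp constant, for all four-manifolds with definite intersection form, and more generally for a class of semidefinite four-manifolds that contains all blow-ups of irrational ruled surfaces. The result holds in the stronger forms of Goette--Semmelmann and Listing, and the domain may have conical singularities with lens space links. In place of a spin structure, the proof uses an anti-self-dual line bundle on the universal cover. The case of a general four-manifold remains open.
\end{abstract}
\maketitle

\section{Introduction}

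Llarull \cite{Llarull} proved that if a closed spin manifold of dimension $n\ge3$ has scalar curvature at least $n(n-1)$, then every area-nonincreasing map of nonzero degree from it to the unit sphere $\sphe^n$ is an isometry. Goette--Semmelmann \cite{GS} replaced the sphere by a manifold with nonnegative curvature operator and nonzero Euler characteristic. Listing \cite{Listing} merged the hypotheses on the curvature and on the map into one scale-invariant inequality. Lott \cite{Lott} treated manifolds with boundary, and Jovanovic--Wang \cite{JW} allowed iterated conical singularities. All of these results use a twisted Dirac operator and assume a spin condition.

Gromov \cite{Gromov4} asked whether this condition can be dropped, and observed that for the sphere it is enough for the universal cover to be spin. For \emph{distance}-nonincreasing maps to the round sphere, the condition was removed by Cecchini--Wang--Xie--Zhu \cite{CWXZ} in dimension four and by Wang--Wang--Xie--Zhu \cite{WWXZ} in all dimensions. Their proofs use $\mu$-bubbles, whose stability inequality involves the full differential of the map. An \emph{area}-nonincreasing map may stretch one direction arbitrarily, so these proofs do not apply to it. The area versions of the theorems of Llarull and Listing are recorded in \cite{WWXZ} as open for nonspin manifolds of every dimension $n\geq4$.

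In this paper we settle the problem for a large class of four-manifolds.

\begin{definition}\label{def:semi}
A compact oriented four-dimensional rational homology manifold $M$ is \emph{semidefinite} if there is a subspace $V\subset H^2(M;\Q)$ of dimension $\min\{b_+(M),b_-(M)\}$ such that the cup product vanishes on $V\times V$ and every class in $V$ vanishes on $\pi_2(M)$.
\end{definition}

If the intersection form is definite, we may take $V=0$. Further examples are given in Section \ref{sec:app}. Conical singularities are defined in Section \ref{sec:setup}; the set of singular points is allowed to be empty.

\begin{theorem}\label{thm:main}
Let $(M^4,g)$ be a compact connected oriented manifold with isolated conical singularities whose links are lens spaces. Let $(N^4,h)$ be a closed connected oriented manifold with nonnegative curvature operator and $\Ric_h>0$. Let $F\colon M\to N$ be a Lipschitz map of nonzero degree that is smooth on the regular part of $M$. Assume one of the following:
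\begin{enumerate}[label=$(\roman*)$]
\item The intersection form of $M$ is definite.
\item $M$ is semidefinite and $N$ is spin.
\end{enumerate}
If
\begin{equation}\label{eq:hyp}
\Sc_g\ \ge\ \ar\,F^*\Sc_h ,
\end{equation}
then
\begin{enumerate}[label=\textup{(\Roman*)}]
\item equality holds in \eqref{eq:hyp};
\item if moreover $2\Ric_h<\Sc_h\cdot h$, then the singularities of $M$ are removable and $F\colon(M,a\cdot g)\to(N,h)$ is a Riemannian covering for some constant $a>0$.
\end{enumerate}
\end{theorem}

No spin condition is imposed on $M$ or on $F$. For the round sphere we obtain the following.

\begin{corollary}\label{cor:sphere}
Let $(M^4,g)$ be a closed connected semidefinite manifold with $\Sc_g\ge12$. Then every smooth area-nonincreasing map $M\to\sphe^4$ of nonzero degree is an isometry.
\end{corollary}

To our knowledge this is new already for $M=\CP^2$. Theorem \ref{thm:main} also applies when $N$ is a convex hypersurface of $\R^5$ with positive principal curvatures. For such targets we know of no earlier nonspin result, even for distance-nonincreasing maps.

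We do not solve the whole problem. Our method does not cover $\CP^2\#\overline{\CP}{}^2$, and it says nothing in dimensions $n\geq5$.

Every oriented four-manifold is spin$^c$, so a twisted Dirac operator is available once a line bundle has been chosen. The choice has to meet two requirements.
\begin{enumerate}[label=(\alph*)]
\item \emph{Curvature}: the line bundle must contribute nothing to the Lichnerowicz formula, since \eqref{eq:hyp} leaves no room for an error term.
\item \emph{Index}: the operator must still have a kernel.
\end{enumerate}
We meet (a) by making the curvature anti-self-dual and using positive spinors only. When $b_+>0$ this usually cannot be done with an integral class. We therefore add a real class from $V$, which defines a line bundle on the universal cover. Since negative spinors are no longer controlled, (b) requires an index that is \emph{positive}, not merely nonzero. A short characteristic vector makes the contribution of $M$ nonnegative, and the half-spinor bundle of $N$ with the correct chirality makes the total positive. The conical singularities are handled by resolving them in a way that preserves both the curvature inequality and $b_+$.

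Several ingredients are borrowed. The curvature estimate is that of \cite{GS,Listing}. Anti-self-dual reducible connections and Elkies's theorem \cite{Elkies} are combined in the Seiberg--Witten proof of Donaldson's diagonalization theorem, and harmonic spin$^c$ curvatures were applied to scalar curvature by Gursky--LeBrun \cite{GL}. Twisting by a real class on the universal cover is due to Gromov \cite{GromovK}.

Section \ref{sec:setup} contains the definitions and the curvature estimate. Section \ref{sec:index} constructs the operator and computes its index. Section \ref{sec:res} resolves the singularities, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Applications are collected in Section \ref{sec:app}.

\section{Four-manifolds with conical singularities}\label{sec:setup}

\subsection{Geometric setup}

\begin{definition}
A \emph{manifold with isolated conical singularities} is a compact space $M$ with a finite subset $\mathcal C$ such that $M_\reg=M\setminus\mathcal C$ is a connected smooth Riemannian manifold with the following property. Each $p\in\mathcal C$ has a neighborhood homeomorphic to the cone over a closed connected Riemannian manifold $(Y,g_Y)$, the \emph{link} of $p$. The punctured neighborhood is diffeomorphic to $(0,\varepsilon)\times Y$, and with $t=-\log r$,
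\[
r^{-2}g-(dt^2+g_Y)\longrightarrow0\qquad\text{as }t\to\infty
\]
in the $C^2$-norm of the cylinder $dt^2+g_Y$.
\end{definition}

This is the isolated case of the asymptotically conical metrics studied in \cite{JW}. Throughout, $\dim M=4$ and each link is diffeomorphic to a lens space, with $\sphe^3$ allowed. The metric $g_Y$ is arbitrary. Then $M$ is a rational homology manifold, so its intersection form on $H^2(M;\Q)$ is nondegenerate. We write $\sigma=b_+-b_-$ for the signature.

From now on $(N,h)$ is as in Theorem \ref{thm:main}, and $\mathcal R\geq0$ is its curvature operator. At a regular point $x$, choose orthonormal bases $\{\hat e_i\}$ of $T_xM$ and $\{e_i\}$ of $T_{F(x)}N$ with $dF(\hat e_i)=\mu_ie_i$ and $\mu_i\ge0$. Let $K_{ij}\ge0$ be the sectional curvature of $e_i\wedge e_j$, and put
\[
\alpha=\ar=\max_{i\ne j}\mu_i\mu_j,\qquad P=\sum_{i\ne j}\mu_i^2\mu_j^2K_{ij}.
\]
The function $P$ is twice the trace of $(\wedge^2dF)^*\mathcal R(\wedge^2dF)$, so it does not depend on the bases. Define
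\begin{equation}\label{eq:W}
W_{g,F}=\frac12\Big(\alpha\,F^*\Sc_h+\frac P\alpha\Big)\quad\text{where }\alpha>0,
\end{equation}
and $W_{g,F}=0$ where $\alpha=0$.

\begin{lemma}\label{lem:W}
The function $W_{g,F}$ is continuous, and
\[
0\le W_{g,F}\le\alpha\,F^*\Sc_h,\qquad W_{u^2g,F}=u^{-2}W_{g,F}
\]
for every positive function $u$. Suppose that $2\Ric_h<\Sc_h\cdot h$. If $W_{g,F}=\alpha\,F^*\Sc_h$ at a point where $\alpha>0$, then $F^*h=\alpha g$ at that point.
\end{lemma}

\begin{proof}
Since $\sum_{i\ne j}K_{ij}=F^*\Sc_h$, we have $0\le P\le\alpha^2F^*\Sc_h$. This gives the bounds and the continuity. Replacing $g$ by $u^2g$ divides each $\mu_i$ by $u$, which gives the scaling law.

In the case of equality, $\mu_i\mu_j=\alpha$ whenever $K_{ij}>0$. Fix an index $k$. The sum of the $K_{ij}$ over $i,j\neq k$ equals $\Sc_h-2\Ric_h(e_k,e_k)>0$. Hence $\mu_i\mu_j=\alpha$ for some pair $i\neq j$ avoiding $k$, and
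\[
\alpha\mu_k^2=(\mu_k\mu_i)(\mu_k\mu_j)\le\alpha^2 .
\]
Thus $\mu_k\le\sqrt\alpha$ for every $k$. As $\Ric_h>0$, each $k$ has a partner $l$ with $\mu_k\mu_l=\alpha$. Therefore $\mu_k=\sqrt\alpha$.
\end{proof}

\subsection{Dirac operator estimates}
Let $S_M=S_M^+\oplus S_M^-$ and $S_N=S_N^+\oplus S_N^-$ be the locally defined spinor bundles, with Clifford multiplications $\hat c$ and $c$. We use the usual convention that anti-self-dual two-forms act as zero on positive spinors.

At a point of $N$, write $\mathcal R=\sum_k\eta_k\otimes\eta_k$ with two-forms $\eta_k$. The Dirac operator on $S_M\otimes F^*S_N$ satisfies
\begin{equation}\label{eq:lich}
D^2=\nabla^*\nabla+\frac{\Sc_g}4+\mathcal K,\qquad \mathcal K=-\frac12\sum_k\hat c(F^*\eta_k)\otimes c(\eta_k);
\end{equation}
see \cite[Section 1]{GS}. The endomorphism $\mathcal K$ preserves the chirality of each factor.

\begin{lemma}[cf. \cite{GS,Listing}]\label{lem:K}
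$\mathcal K\ge-\frac14W_{g,F}$.
\end{lemma}

\begin{proof}
If $\alpha=0$, then every $F^*\eta_k$ vanishes. Assume $\alpha>0$. The endomorphisms $A_k=\hat c(F^*\eta_k)\otimes1$ and $B_k=1\otimes c(\eta_k)$ are skew-adjoint and commute. So $(\alpha^{-1/2}A_k+\alpha^{1/2}B_k)^2\le0$, and
\[
\mathcal K\ge\frac14\sum_k\big(\alpha^{-1}A_k^2+\alpha B_k^2\big).
\]
For a two-form $\eta$ we have $c(\eta)^2=-|\eta|^2+c(\eta\wedge\eta)$. The first Bianchi identity says that $\sum_k\eta_k\wedge\eta_k=0$, and this identity pulls back under $F$. Hence
\[
\sum_kB_k^2=-\sum_k|\eta_k|^2=-\tfrac12F^*\Sc_h,\qquad
\sum_kA_k^2=-\sum_k|F^*\eta_k|^2=-\tfrac12P .
\]
Comparing with \eqref{eq:W} finishes the proof.
\end{proof}

\section{Index of the twisted Dirac operator}\label{sec:index}

In this section $M$ is closed and smooth. We orient $M$ so that $b_+\le b_-$, and then orient $N$ so that $d=\deg F>0$.

\subsection{Choice of the line bundle}
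We use two known results.
\begin{itemize}
\item (Elkies \cite{Elkies}) A positive definite unimodular lattice of rank $m$ has a characteristic vector of square at most $m$.
\item (Donaldson \cite{Donaldson}) If the intersection form of a closed oriented smooth four-manifold is definite, then it is diagonalizable over $\Z$. There is no restriction on the fundamental group.
\end{itemize}

\begin{proposition}\label{prop:class}
Assume $(i)$ or $(ii)$ of Theorem \ref{thm:main}. For every metric $g$ on $M$, there are classes $\xi\in H^2(M;\Z)$ and $\beta\in H^2(M;\R)$ such that
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\xi\equiv w_2(M)+F^*w_2(N)\pmod2$;
\item $\beta$ vanishes on $\pi_2(M)$;
\item the harmonic representative of $\xi+\beta$ is anti-self-dual;
\item $(\xi+\beta)^2\ge\sigma(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Oriented four-manifolds are spin$^c$, so some $\xi$ satisfies (1). We may change it by twice any integral class. Let $\Lambda$ be the unimodular lattice $H^2(M;\Z)/\text{torsion}$.

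\textbf{Case $(i)$.} Here $b_+=0$. In a diagonal basis of $\Lambda$, arrange that every coordinate of $\xi$ is $0$ or $1$. Then $\xi^2\ge-b_2=\sigma(M)$. All harmonic two-forms are anti-self-dual, so we may take $\beta=0$.

\textbf{Case $(ii)$.} Now $\xi$ is characteristic. The sublattice $I=\Lambda\cap V$ is primitive and isotropic, of rank $b_+$. Hence $\Lambda_0=I^\perp/I$ is unimodular and negative definite, of rank $b_--b_+=-\sigma(M)$.

For $v\in I$ we have $\xi\cdot v\equiv v^2=0\pmod 2$. The map $\Lambda\to\mathrm{Hom}(I,\Z)$ is onto, because $I$ is primitive and $\Lambda$ is unimodular. So after changing $\xi$ by an element of $2\Lambda$, we may assume $\xi\in I^\perp$. The image of $\xi$ in $\Lambda_0$ is characteristic, and any two characteristic vectors of $\Lambda_0$ differ by an element of $2\Lambda_0$. By Elkies's theorem, a further change by an element of $2I^\perp$ achieves $\xi^2\ge\sigma(M)$.

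Let $\mathcal H^+$ be the space of self-dual harmonic forms. The projection $V\otimes\R\to\mathcal H^+$ is injective, since a nonzero anti-self-dual class has negative square. Both spaces have dimension $b_+$, so the projection is bijective. Choose $\beta\in V\otimes\R$ whose self-dual part is the negative of that of $\xi$. Then (2) and (3) hold. Finally $\xi\cdot\beta=\beta^2=0$, so $(\xi+\beta)^2=\xi^2\ge\sigma(M)$.
\end{proof}

\subsection{Index computation}
We need the following form of the $L^2$-index theorem, for which see \cite[Section 2.3]{GromovK} and \cite{Mathai}.

\begin{theorem}\label{thm:L2}
Let $M$ be a closed oriented Riemannian manifold of even dimension, with a graded Dirac bundle that is locally of the form $S_M\otimes E$. Let $\omega$ be a closed real two-form whose lift to the universal cover $\widetilde M$ equals $d\theta$. Let $\widetilde D$ be the lifted Dirac operator, twisted by the trivial line bundle with connection $d-2\pi\sqrt{-1}\,\theta$. Then $\widetilde D$ commutes with a projective action of $\pi_1(M)$, and the von Neumann index of $\widetilde D^+$ equals
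\[
\int_M\widehat A(M)\,\ch(E)\,e^{\omega}.
\]
In particular, if this number is positive, then $\widetilde D^+$ has a nonzero $L^2$-kernel.
\end{theorem}

\begin{lemma}\label{lem:N}
For either orientation of $N$, we have $2\chi(N)+3\sigma(N)>0$.
\end{lemma}

\begin{proof}
Since $\Ric_h>0$, we have $b_1(N)=0$. Since $\mathcal R\ge0$, harmonic two-forms are parallel \cite{GM}, so $b_-(N)\le3$. Thus $2\chi+3\sigma=4+5b_+-b_-\ge1$.
\end{proof}

\begin{theorem}\label{thm:strict}
Let $M$ be closed and smooth, and let $F\colon M\to N$ be a smooth map of nonzero degree. Assume $(i)$ or $(ii)$ of Theorem \ref{thm:main}. Then no metric $g$ on $M$ satisfies $\Sc_g>W_{g,F}$ everywhere.
\end{theorem}

\begin{proof}
Suppose that $g$ is such a metric. Take $\xi$ and $\beta$ from Proposition \ref{prop:class}, and use the same letters for their harmonic representatives. Let $L$ be a Hermitian line bundle with first Chern class $\xi$, equipped with a connection of curvature $-2\pi\sqrt{-1}\,\xi$. By property (1), the bundles
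\[
\mathcal S^\pm=S_M^\pm\otimes F^*S_N^+\otimes L^{1/2}
\]
are globally defined, although the individual factors need not be.

By property (2) and the Hurewicz theorem, $\beta$ lifts to an exact form on $\widetilde M$. Let $\widetilde D$ be the operator of Theorem \ref{thm:L2} for $\mathcal S^+\oplus\mathcal S^-$ and $\omega=\beta/2$. The bundle $S_N^+$ has rank two and trivial determinant, and
\[
\int_N\ch_2(S^+_N)=\frac14\int_Np_1(\wedge^2_+TN)=\frac{2\chi(N)+3\sigma(N)}4 .
\]
Also $\int_M\widehat A(M)=-\sigma(M)/8$. Therefore
\begin{equation}\label{eq:index}
\operatorname{ind}\widetilde D^+=\frac{(\xi+\beta)^2-\sigma(M)}4+d\cdot\frac{2\chi(N)+3\sigma(N)}4 .
\end{equation}
The first term is nonnegative by property (4), and the second is positive by Lemma \ref{lem:N}. So there is a nonzero \emph{positive} $L^2$-spinor $\psi$ on $\widetilde M$ with $\widetilde D\psi=0$.

The two line bundles add to \eqref{eq:lich} the Clifford action of their total curvature $-\pi\sqrt{-1}\,(\xi+\beta)$. This form is anti-self-dual by property (3), so it annihilates $\psi$. The cover $\widetilde M$ is complete and all curvature terms are bounded, so we may integrate by parts. Lemma \ref{lem:K} gives
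\[
0=\int_{\widetilde M}|\widetilde D\psi|^2\ \ge\ \int_{\widetilde M}|\nabla\psi|^2+\frac14\int_{\widetilde M}(\Sc_g-W_{g,F})|\psi|^2\ >\ 0,
\]
which is a contradiction.
\end{proof}

\section{Resolution of the singularities}\label{sec:res}

For a Riemannian four-manifold $(X,g)$ and a smooth map $F\colon X\to N$, set
\[
Q_{g,F}(u)=\int_X6|\nabla u|^2+(\Sc_g-W_{g,F})u^2,\qquad u\in C_c^\infty(X).
\]
We call $(X,g,F)$ \emph{$\delta$-positive} if $Q_{g,F}(u)\ge\delta\int_Xu^2$ for all such $u$. If no map is specified, it is understood to be constant, so that $W=0$.

By Lemma \ref{lem:W} and the covariance of the conformal Laplacian, $Q_{\rho^{-2}g,F}(\rho u)=Q_{g,F}(u)$ for every smooth function $\rho>0$. Hence $(X,\rho^{-2}g,F)$ is $\delta$-positive if and only if
\begin{equation}\label{eq:hardy}
Q_{g,F}(u)\ge\delta\int_X\rho^{-2}u^2\,d\mathrm{vol}_g\qquad\text{for all }u\in C_c^\infty(X).
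\end{equation}

We quote two more results.
\begin{itemize}
\item (Marques \cite{Marques}) The metrics of positive scalar curvature on a closed orientable three-manifold form a path-connected space modulo diffeomorphisms. In particular, such a metric on a lens space can be joined, through metrics of positive scalar curvature, to a metric of constant curvature one.
\item (Calderbank--Singer \cite{CS}) If $\Gamma\subset U(2)$ is a finite cyclic group acting freely on $\sphe^3$, then the minimal resolution of $\C^2/\Gamma$ carries a complete scalar-flat asymptotically locally Euclidean metric.
\end{itemize}
The minimal resolution has negative definite intersection form. For trivial $\Gamma$ it is $\C^2$.

\begin{proposition}\label{prop:res}
Let $M$, $N$ and $F$ be as in Theorem \ref{thm:main}. Suppose that $\Sc_g\ge W_{g,F}$ on $M_\reg$, with strict inequality at some point. Then there are a closed smooth manifold $(M',g')$ and a smooth map $F'\colon M'\to N$ of nonzero degree which satisfy $(i)$ or $(ii)$ and
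\[
\Sc_{g'}>W_{g',F'}\quad\text{everywhere on }M' .
\]
\end{proposition}

\begin{proof}
Orient $M$ so that $b_+\le b_-$. In what follows, the constant $\delta>0$ may decrease finitely many times.

\textbf{Step 1: cylindrical ends.} Let $\rho>0$ be a smooth function on $M_\reg$ that equals $r$ near $\mathcal C$. For $v\in C_c^\infty(0,\varepsilon)$, integration by parts gives the Hardy inequality
\[
\int v^2r\,dr\le\int(v')^2r^3\,dr .
\]
Applying it to $u$ times a fixed cutoff function yields
\[
\int_{M_\reg}\rho^{-2}u^2\le C\int_{M_\reg}|\nabla u|^2+C\int_Ku^2
\]
for some compact connected smooth domain $K\subset M_\reg$. We may assume that $K$ contains a ball $B$ on which $\Sc_g-W_{g,F}$ has a positive lower bound. The Poincar\'e inequality gives $\int_Ku^2\le C\int_K|\nabla u|^2+C\int_Bu^2$. This proves \eqref{eq:hardy}, so $(M_\reg,\hat g,F)$ is $\delta$-positive for $\hat g=\rho^{-2}g$.

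On each end, $\hat g$ converges in $C^2$ to $dt^2+g_Y$. Moreover $|dF|_{\hat g}\le Ce^{-t}$, and $F$ is within distance $Ce^{-t}$ of its value at the cone point. Use a cutoff on $T\le t\le T+1$ to make the metric equal to $dt^2+g_Y$ and the map constant for $t\ge T+1$. As $T\to\infty$, this changes the metric, the scalar curvature and $W$ by amounts that tend to zero uniformly.

The potential $\Sc_{\hat g}-W_{\hat g,F}$ is bounded, so $\delta$-positivity implies that $Q_{\hat g,F}$ dominates a positive multiple of $\|u\|_{H^1}^2$. Hence the modified triple is still $\delta$-positive, with a smaller $\delta$, once $T$ is large. Fix such a $T$.

\textbf{Step 2: necks.} Consider one cone point, with link $Y$. Since $r^2\Sc_g\to\Sc_{g_Y}-6$ and $\Sc_g\ge0$, the link has positive scalar curvature. Choose a smooth path $g_s$, $s\in[0,1]$, of metrics of positive scalar curvature on $Y$, constant near the endpoints, from $g_Y$ to a metric $g_1$ of constant curvature one. For large $\lambda$, the metric $dt^2+g_{t/\lambda}$ on $[0,\lambda]\times Y$, extended by product cylinders, has scalar curvature at least some $\delta>0$. It is therefore $\delta$-positive.

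\textbf{Step 3: caps.} The cone over $(Y,g_1)$, with the orientation of $M$, is $\R^4/\Gamma$ for a cyclic group $\Gamma\subset SO(4)$. Conjugating in $SO(4)$, we may assume $\Gamma\subset U(1)\times U(1)$. So the cone is $\C^2/\Gamma$ with its complex orientation. Let $X$ be its minimal resolution with the scalar-flat metric $g_X$, and let $\rho>0$ be a smooth function on $X$ that equals the Euclidean radius near infinity.

For a smooth function $v$ on $[R,\infty)$ with bounded support, we have $\int_R^\infty v^2r\,dr\le\int_R^\infty(v')^2r^3\,dr$, because the boundary term at $R$ has the favorable sign. Together with the Poincar\'e inequality on a compact domain that overlaps the end, this proves \eqref{eq:hardy} for $(X,g_X)$. Thus $(X,\rho^{-2}g_X)$ is $\delta$-positive. As in Step 1, we may make its end an exact cylinder over $(Y,g_1)$ and keep this property.

\textbf{Step 4: gluing.} Truncate the cylindrical ends, and join each end of $M_\reg$ to its neck and the neck to its cap, through product cylinders of length $\ell$. Extend the map by constants. We obtain a closed oriented manifold $(M',g'')$ and a smooth map $F'$.

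Choose functions $\chi_i$ with $\sum\chi_i^2=1$, one for each piece, which vary only on the connecting cylinders and satisfy $|\nabla\chi_i|\le C/\ell$. Then
\[
Q_{g'',F'}(u)=\sum_iQ_{g'',F'}(\chi_iu)-6\sum_i\int|\nabla\chi_i|^2u^2\ge\Big(\delta-\frac{C}{\ell^2}\Big)\int u^2 .
\]
Take $\ell$ so large that the last constant is positive. Choose a smooth function $W'\ge W_{g'',F'}$ so close to $W_{g'',F'}$ that the lowest eigenvalue of $-6\Delta+\Sc_{g''}-W'$ is still positive. Let $u>0$ be a corresponding eigenfunction and put $g'=u^2g''$. Then
\[
\Sc_{g'}=u^{-3}(-6\Delta u+\Sc_{g''}u)>u^{-2}W'\ge W_{g',F'} .
\]

\textbf{Step 5: topology.} Let $\pi\colon M'\to M$ collapse the caps to the cone points. It has degree one and $F'$ is homotopic to $F\circ\pi$, so $\deg F'=\deg F$. The links are rational homology spheres. Hence $H^2(M';\Q)$ is the orthogonal sum of $\pi^*H^2(M;\Q)$ and the negative definite spaces $H^2(X;\Q)$, and so $b_+(M')=b_+(M)$. In case $(i)$ it follows that $M'$ is definite. In case $(ii)$, the subspace $\pi^*V$ is isotropic, has dimension $b_+(M')$, and vanishes on $\pi_2(M')$. So $M'$ is semidefinite.
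\end{proof}

\section{Proof of the comparison theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:hyp} and Lemma \ref{lem:W}, we have $\Sc_g\ge\alpha F^*\Sc_h\ge W_{g,F}$. If $\Sc_g>W_{g,F}$ at some point, then Proposition \ref{prop:res} contradicts Theorem \ref{thm:strict}. Hence
\begin{equation}\label{eq:equal}
\Sc_g=\alpha\,F^*\Sc_h=W_{g,F}\qquad\text{on }M_\reg,
\end{equation}
which proves (I).

Now assume $2\Ric_h<\Sc_h\cdot h$. Put $\varphi=\sqrt\alpha$ and $U=\{\varphi>0\}\subset M_\reg$. The function $\varphi$ is continuous and bounded, and $U$ is nonempty because $\deg F\ne0$. By Lemma \ref{lem:W}, $F^*h=\varphi^2g$ on $U$. In particular $\varphi$ is smooth there, and
\[
F^*\Sc_h=\varphi^{-3}(-6\Delta\varphi+\Sc_g\varphi)\qquad\text{on }U .
\]
In view of \eqref{eq:equal}, this says that $\Delta\varphi=0$ on $U$.

For $\epsilon>0$, let $v=\max\{\varphi-\epsilon,0\}$. This function is locally Lipschitz and its support lies in $U$. Multiplying $\Delta\varphi=0$ by $\chi^2v$, with $\chi\in C_c^\infty(M_\reg)$, gives
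\[
\int\chi^2|\nabla v|^2\le4\int v^2|\nabla\chi|^2 .
\]
Let $\chi$ vanish for $r\le s$ and equal one outside $\{r\le2s\}$, with $|\nabla\chi|\leq C/s$. The right side is then $O(s^2)$. Letting $s\to0$ shows that $v$ is constant on the connected manifold $M_\reg$. Taking $\epsilon<\sup\varphi$, we conclude that $\alpha$ is a positive constant $a$. Thus $F\colon(M_\reg,a\cdot g)\to(N,h)$ is a local isometry.

The Jacobian of $F$ has constant sign. So each point of $N\setminus F(\mathcal C)$ has exactly $|\deg F|$ preimages. Since $F$ is open on $M_\reg$, every point of $N$ has at most that many preimages in $M_\reg$. Hence $Z=F^{-1}(F(\mathcal C))$ is finite, and
\[
F\colon M\setminus Z\to N\setminus F(\mathcal C)
\]
is a proper local isometry, that is, a finite Riemannian covering. Removing finitely many points does not change $\pi_1(N)$, so this covering is the restriction of a finite Riemannian covering $N'\to N$. Both $(M,a\cdot g)$ and $N'$ are the metric completion of $M\setminus Z$. They are therefore isometric, which proves (II).
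\end{proof}

\section{Applications of the main result}\label{sec:app}

\subsection{Examples}
The following spaces are semidefinite.
\begin{enumerate}[label=(\arabic*)]
\item Every closed oriented four-manifold with definite intersection form, whatever its fundamental group. This includes $\CP^2\#\cdots\#\CP^2$.
\item Every weighted projective plane with pairwise coprime weights. Here $b_2=1$, and the singularities are isolated with lens space links.
\item Every blow-up of an oriented $\sphe^2$-bundle over a closed oriented surface $\Sigma$ of positive genus. Here $b_+=1$, and $V$ is spanned by the pullback of the fundamental class of $\Sigma$.
\item Every connected sum of the above, with each summand oriented so that $b_+\le b_-$. Here $V$ is the direct sum of the subspaces of the summands.
\end{enumerate}
As soon as a manifold has a summand $\CP^2$ or $\overline{\CP}{}^2$, its universal cover is not spin.

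\subsection{Spheres and convex hypersurfaces}

\begin{proof}[Proof of Corollary \ref{cor:sphere}]
We have $\Sc_g\ge12\ge12\alpha$. Theorem \ref{thm:main} gives $\alpha\equiv1$ and shows that $F$ is a Riemannian covering of $\sphe^4$. Such a covering is an isometry.
\end{proof}

\begin{corollary}
Let $N\subset\R^5$ be a closed connected hypersurface with positive principal curvatures and induced metric $h$. Let $(M^4,g)$ be a closed connected semidefinite manifold, and let $F\colon M\to N$ be a smooth area-nonincreasing map of nonzero degree. If $\Sc_g\ge F^*\Sc_h$, then $F$ is an isometry.
\end{corollary}

\begin{proof}
The manifold $N$ is diffeomorphic to $\sphe^4$. It has positive curvature operator by the Gauss equation, and hence $0<2\Ric_h<\Sc_h\cdot h$. The rest is as in the previous proof.
\end{proof}

\subsection{Spherical classes}
For smooth domains, Definition \ref{def:semi} can be replaced by a simpler condition. This uses the recent theorem \cite[Theorem 1.1]{OpenAI} that if a closed connected oriented manifold admits a metric of positive scalar curvature, then its fundamental class maps to zero in the rational homology of the classifying space of its fundamental group. Nothing above depends on that theorem.

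\begin{corollary}\label{cor:spherical}
Let $M^4$ be closed and smooth, and let $N$ be spin. Then Theorem \ref{thm:main} remains true if $(i)$ and $(ii)$ are replaced by the assumption that the intersection form of $M$ is semidefinite on the image of $\pi_2(M)$ in $H_2(M;\Q)$.
\end{corollary}

\begin{proof}
By \eqref{eq:hyp}, $\Sc_g$ is nonnegative and positive somewhere. So a conformal metric has positive scalar curvature.

Let $V\subset H^2(M;\Q)$ consist of all classes that vanish on $\pi_2(M)$. By the Hopf exact sequence, these are the classes pulled back from the classifying space of $\pi_1(M)$. The quoted theorem then shows that $V$ is isotropic.

The space $V^\perp$ is Poincar\'e dual to the span of the spherical classes. Orient $M$ so that the intersection form is negative semidefinite on $V^\perp$. The induced form on $V^\perp/V$ is nondegenerate of type $(b_+-\dim V,\ b_--\dim V)$. Hence $\dim V=b_+\le b_-$, and $M$ is semidefinite.
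\end{proof}

\begin{remark}
In dimension four, the area version of Llarull's theorem is thus left open only for manifolds whose universal cover is not spin and whose spherical classes have self-intersections of both signs. On $\CP^2\#\overline{\CP}{}^2$, for instance, a generic metric admits no anti-self-dual characteristic class, and there is no class $\beta$ with which to correct it.
\end{remark}

\end{document}
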